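\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fr}{\mathfrak}
\newcommand{\zb}{\bar z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Boundary values of hyperbolic monopoles in higher rank}
\author{Claude}
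\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture that a monopole on hyperbolic three-space is determined by its value on the sphere at infinity. For $U(N)$ and $SU(N)$, and arbitrary real masses, we prove that it holds precisely when the Higgs field at infinity has at most two distinct eigenvalues. With three eigenvalues, an irreducible monopole can share its boundary value with an inequivalent mirror image. With four, a continuum of monopoles can share one boundary value. The conjecture holds whenever the symmetry breaking is that of a classical Hermitian symmetric space. For maximal symmetry breaking it fails for every simple group of rank at least two. The boundary data separates formally into a magnetic and an electric part. For all groups and masses, the asymptotics through the last electric order do determine the monopole.
\end{abstract}

\maketitle
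\tableofcontents

\section{Introduction}

Hyperbolic monopoles were introduced by Atiyah~\cite{At} and gave an early example of holography. Let $G\subset U(N)$ be a compact connected Lie group. Let $\nabla$ be a $G$-connection, with curvature $F$, on a Hermitian bundle $E$ of rank $N$ over hyperbolic space $\HH$, and let $\phi$ be a Higgs field with values in $i\fr g$. The {\em Bogomolny equation} is
\begin{equation}\label{bog}
F=i*\nabla\phi\, .
\end{equation}
Write $r$ for the distance from a fixed point $o$, so that $\rho:=e^{-r}$ is a defining function for the sphere at infinity $\Sigma$. By a {\em monopole} we mean a smooth solution of~\eqref{bog} such that
\begin{equation}\label{decay}
|\nabla\phi|=O(\rho^{1+\epsilon})\quad\mbox{for some }\epsilon>0\, .
\end{equation}
This is slightly stronger than finiteness of the energy. It holds with $\epsilon=1$ for {\em integral} monopoles, which are those coming from circle-invariant instantons on $S^4$.

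A monopole has a {\em boundary value} $(\bar\nabla,\bar\phi)$, consisting of a connection on $\Sigma$ and a parallel Higgs field. The values of $\bar\phi$ are all conjugate to one element $m\in i\fr g$, the {\em mass}. The mass is {\em regular}, or the symmetry breaking maximal, if its centralizer is a torus.

\begin{problem}\label{prob}
Given $G$ and $m$, decide whether two monopoles of mass $m$ with gauge equivalent boundary values must be gauge equivalent. When this is so we call $m$ {\em holographic}.
\hfill$\blacksquare$
\end{problem}

Braam and Austin~\cite{BA} discovered that integral $SU(2)$ masses are holographic. The conjecture that hyperbolic monopoles are always determined by their boundary values is recorded by Norbury~\cite{N1}, in a study of arbitrary groups and masses. It was proved for $SU(2)$ and all real masses by Norbury~\cite{N2} and by Murray, Norbury and Singer~\cite{MNS}. In higher rank, Chan~\cite[Theorem~12]{Ch} states a positive result for integral regular $SU(N)$ masses. Our examples show that such a statement needs a further hypothesis, for instance genericity of the monopole. The simplest of them is in Section~\ref{model}.

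Our first result solves Problem~\ref{prob} for the unitary groups.

\begin{theorem}\label{unitary}
Let $G$ be $U(N)$ or $SU(N)$, and let $m$ have exactly $q$ distinct eigenvalues. Then $m$ is holographic if and only if $q\leq 2$. When $q=N=3$ there are inequivalent irreducible monopoles with the same boundary value. When $q\geq4$ there is a continuum of pairwise inequivalent monopoles with the same boundary value.
\end{theorem}

\noindent
The case $q\le 2$ requires no assumption on multiplicities, charges, integrality or genericity. It is proved in Section~\ref{BP}, and the other cases in Section~\ref{fail}. For general groups we have the following, proved in Section~\ref{groups}.

\begin{theorem}\label{simple}
Let $G$ be simple, let $m\neq0$, and let $\fr l\subset\fr g$ be the centralizer of~$m$.
\begin{enumerate}[(i)]
\item If $(\fr g,\fr l)$ is a Hermitian symmetric pair with $\fr g$ classical, then $m$ is holographic.
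\item In all other cases $m$ is not holographic, except possibly when $(\fr g,\fr l)$ is
\begin{gather*}
(\fr e_6,\fr{so}(10)\oplus\fr u(1))\, ,\qquad(\fr e_7,\fr e_6\oplus\fr u(1))\, ,\\
(\fr{sp}(n),\fr{sp}(n-1)\oplus\fr u(1))\, ,\qquad(\fr{so}(2n+1),\fr u(n))\qquad(n\geq2)\, ,
\end{gather*}
or when $\fr g=\fr g_2$ and a long root vanishes on $m$.
\end{enumerate}
In particular, a regular mass is holographic if and only if $\fr g=\fr{su}(2)$.
\end{theorem}

\noindent
We do not decide the five cases listed in (ii). The next result, proved in Section~\ref{scatter}, repairs the conjecture for every group and mass.

\begin{theorem}\label{cauchy}
Let $\mu$ be the largest eigenvalue of $\ad m$. Suppose that two $G$-monopoles of mass $m$ satisfy
$$
|\nabla'-\nabla|+|\phi'-\phi|=o(\rho^{1+\mu})
$$
for some identification of their $G$-bundles outside a compact set. Then they are gauge equivalent.
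\end{theorem}

Our terminology and formal analysis of boundary data follow the work of Gover, Latini, Waldron and Zhang~\cite{GLWZ} on the conformally compact Yang--Mills equations. They use characteristic exponents to separate ``magnetic'' Dirichlet data from higher order ``electric'' Neumann data. The electric data is not locally determined by the magnetic data, but global solutions tie the two together. In this language, Problem~\ref{prob} asks whether the Dirichlet-to-Neumann relation of~\eqref{bog} is a map. Our proofs work along geodesics rather than by power series. For $q=2$ the magnetic data determines two sheaves on the space of geodesics, and the role of the electric data is played by an isomorphism between them. A vanishing theorem shows that this isomorphism is unique up to symmetries of the magnetic data.

Several other ingredients are due to earlier authors. The twistor bundle is that of Hitchin~\cite{Hi} and Atiyah~\cite{At}, developed for real masses by Murray and Singer~\cite{MS}. Its reconstruction from data on spectral curves goes back to~\cite{Hi,Mu,HM}. Proposition~\ref{magnetic} is a matrix version of the relation between the $SU(2)$ spectral curve and the boundary connection in~\cite{MNS,N2}, and uses polarization in the manner of Calabi~\cite{Ca}. The existence proof in Section~\ref{exist} follows the radial method of Jarvis~\cite{Ja} and Jarvis--Norbury~\cite{JN}. We include it because we need the estimate~\eqref{decay} in higher rank.

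\subsection{Conventions}
The hyperbolic metric is $dr^2+\sinh^2 r\, g_\Sigma$, where $g_\Sigma=4|dz|^2/(1+|z|^2)^2$. We orient $\HH$ by $(\operatorname{Re}z,\operatorname{Im}z,r)$ and set
$$
\kappa:=(1+|z|^2)^2/\sinh^2 r\, .
$$
Norms of forms are hyperbolic unless stated otherwise. The distinct eigenvalues of $m$ on $\C^N$ are $m_1>\cdots>m_q$. ``Equivalent'' means gauge equivalent. A monopole is {\em irreducible} if $E$ has no proper non-zero parallel subbundle preserved by $\phi$.

\section{The Conformally Compact Bogomolny Equation}

\subsection{Boundary Values}\label{bv}
Trivialize $E$ by parallel transport along the rays from $o$. In this {\em radial gauge} $\nabla=d+A$ with $A(\partial_r)=0$, and equivalences of monopoles are constant elements of $G$. If $X$ is a vector field on $\Sigma$, then~\eqref{decay} gives
$$
\partial_rA(X)=F(\partial_r,X)=O(\rho^\epsilon)\, ,\qquad \partial_r\phi=O(\rho^{1+\epsilon})\, ,\qquad \nabla_X\phi=O(\rho^\epsilon)\, .
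$$
Hence $A$, viewed as a family of forms on $\Sigma$, converges uniformly to a continuous form $\bar A$. Likewise $\phi$ converges in $C^1(\Sigma)$ to a field $\bar\phi$ that is parallel for $\bar\nabla=d+\bar A$. This pair is the boundary value. Equivalences of boundary values are taken to be $C^1$. Since $\Sigma$ is simply connected, Problem~\ref{prob} for simple $G$ depends only on $\fr g$ and $m$.

The Bianchi identity gives $\nabla^*\nabla\phi=0$, so $|\phi-c|^2$ is subharmonic for each real constant $c$. Therefore
\begin{equation}\label{flat}
\bar\phi=c\quad\Longrightarrow\quad\phi=c\ \mbox{ and }\ A=0\, .
\end{equation}

\subsection{Characteristic Exponents}
In the radial gauge, Equation~\eqref{bog} reads
\begin{equation}\label{evol}
\partial_rA_{\zb}=\partial_{\zb}\phi+[A_{\zb},\phi]\, ,\qquad\partial_r\phi=\tfrac12\kappa F_{\zb z}\, .
\end{equation}
Suppose that two formal solutions $(A_{\zb},\phi)$ with the same boundary value first differ by $\rho^\lambda(\alpha,\psi)$, where $\lambda>0$. Because $\kappa=O(\rho^2)$, the leading terms of~\eqref{evol} give
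$$
\psi=0\, ,\qquad[\bar\phi,\alpha]=\lambda\alpha\, .
$$
So there are two kinds of free data. The {\em magnetic} data is the boundary value. The {\em electric} data consists of one coefficient $\alpha\,d\zb$ for each positive eigenvalue $\lambda$ of $\ad m$, and contributes a term of norm $O(\rho^{1+\lambda})$. The order in Theorem~\ref{cauchy} is that of the last electric coefficient. When $q=2$ there is only one such coefficient. This formal computation is a guide; our proofs do not assume that expansions exist.

\subsection{The Charge One Monopole}\label{model}
For $a>b$, let $M(a,b)$ be the spherically symmetric $U(2)$ monopole of charge one, centred at $o$, with mass $\diag(a,b)$; see~\cite{At,Chak}, or take $N=2$ and $f_1(z)=\C(1,z)$ in Proposition~\ref{existence}. By symmetry, $\phi(o)=\frac12(a+b)\Id$. The boundary eigenlines for $a$ and $b$ have degrees $-1$ and $1$, and carry their rotation invariant connections. These do not depend on $a$ and $b$. Hence for $m_1>m_2>m_3>m_4$ the monopoles
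$$
M(m_1,m_4)\oplus M(m_2,m_3)\qquad\mbox{and}\qquad M(m_1,m_3)\oplus M(m_2,m_4)
$$
have the same boundary value. Their Higgs fields at $o$ have different spectra, so they are inequivalent.

The same device applies to $Sp(2)\subset U(4)$. A regular mass has eigenvalues $\pm m_1,\pm m_2$ with $m_1>m_2>0$. The $Sp(2)$ monopoles
\begin{equation}\label{sp2}
M(m_1,-m_1)\oplus M(m_2,-m_2)\, ,\qquad M(m_1,-m_2)\oplus M(m_1,-m_2)^*
\end{equation}
have isomorphic boundary eigenlines for $m_1$ and $m_2$. The symplectic form identifies the other two eigenlines with their duals, so the boundary values are equivalent in $Sp(2)$. But $\phi(o)$ vanishes only for the first monopole.

\section{Scattering along Geodesics}\label{scatter}

\subsection{The Twistor Bundle}
An oriented geodesic is labelled by its initial and final points $(w,z)$. Let $Q$ be $\Sigma\times\Sigma$ with holomorphic coordinates $(\bar w,z)$. The diagonal $\Lambda$ is a totally real surface in $Q$, and the space of oriented geodesics is $Z=Q\setminus\Lambda$.

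Locally on $Z$ we parametrize geodesics by $\gamma(\zeta,t)=g(\zeta)\gamma_0(t)$, where $\gamma_0$ is a fixed unit speed geodesic and $g(\zeta)$ is a smooth family of isometries. The Jacobi field $J$ of a complex vector $\xi$ on $Z$ is then the restriction of a complexified Killing field. Thus $\langle J,\dot\gamma\rangle$ is independent of $t$, and $|J|=O(e^{|t|})$. Moreover, as a vector on the closed ball, $J$ tends to $z_*\xi$ as $t\to\infty$ and to $w_*\xi$ as $t\to-\infty$. The vector $\xi$ has type $(0,1)$ exactly when the normal part of $J$ is a multiple of $e_1+ie_2$, for oriented orthonormal frames $(e_1,e_2,\dot\gamma)$.

Let $\cE\to Z$ be the bundle whose fibre at $\gamma$ is the space of solutions along $\gamma$ of
\begin{equation}\label{scat}
\nabla_{\dot\gamma}s+\phi s=0\, .
\end{equation}
For a solution of~\eqref{bog}, the formula
\begin{equation}\label{dbar}
\bar\partial_\xi s:=\nabla_Js+\langle J,\dot\gamma\rangle\phi s\, ,\qquad\xi\in T^{0,1}Z\, ,
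\end{equation}
is independent of the parametrization and defines a holomorphic structure on $\cE$~\cite{Hi,At}. We write $\cL^c$ for the line bundle obtained in this way from the trivial connection and the constant Higgs field $c$. The following is a standard part of the twistor correspondence.

\begin{lemma}\label{ward}
A holomorphic isomorphism $\cE\to\cE'$ is induced by a parallel isomorphism $u:E\to E'$ with $u\phi=\phi'u$. The map $u(u^*u)^{-1/2}$ is then a unitary equivalence.
\end{lemma}

\begin{proof}
The geodesics through a point $x$ form a compact complex curve. By~\eqref{dbar}, evaluation at $x$ trivializes $\cE$ and $\cE'$ holomorphically on this curve. So the isomorphism restricts there to a constant map $u(x):E_x\to E'_x$. Since $u$ carries solutions of~\eqref{scat} to solutions, $\nabla_vu+\phi'u-u\phi=0$ for every unit vector $v$. Replacing $v$ by $-v$ gives the first claim, and the second follows.
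\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy}]
Work over a small open set in $Z$. For large $T$, define $u_T:\cE\to\cE'$ by matching the values of solutions at $\gamma(T)$. Put $\beta=\nabla'-\nabla$ and $\psi=\phi'-\phi$. If $\cE$ is identified with $E_{\gamma(T)}$ by evaluation, then~\eqref{scat} and~\eqref{dbar} give
$$
u_T^{-1}\partial_Tu_T=\beta(\dot\gamma)+\psi\, ,\qquad u_T^{-1}\bar\partial_\xi u_T=\beta(J)+\langle J,\dot\gamma\rangle\psi\, .
$$
The right hand sides lie in $\fr g_\C$. Along $\gamma$ the operator norm of $\ad\phi$ is at most $\mu+O(e^{-t})$. By Gronwall's inequality, passing from evaluation at $T$ to evaluation at $0$ therefore multiplies their norms by at most $Ce^{\mu T}$. In a fixed frame of $\cE$ we obtain
$$
u_T^{-1}\partial_Tu_T=o(e^{-T})\, ,\qquad u_T^{-1}\bar\partial_\xi u_T=o(1)\, ,
$$
locally uniformly. Hence $u_T$ converges to a holomorphic isomorphism. The limit does not depend on the parametrization, so it is defined on all of $Z$. It preserves the $G_\C$-structures because each $u_T$ does. The unitary equivalence of Lemma~\ref{ward} therefore lies in $G$.
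\end{proof}

\subsection{Asymptotics}
Let $W$ be a Hermitian bundle on $\Sigma$ with a continuous unitary connection $\bar\nabla$. The operator $\bar\nabla^{0,1}$ defines a holomorphic structure on $W$, with local holomorphic frames of Sobolev class $W^{1,p}$ for all $p<\infty$. Likewise $\bar\nabla^{1,0}$ defines a holomorphic structure over the conjugate sphere. Pulling these back by $z$ and by $w$, respectively, gives holomorphic bundles $W_z$ and $W_w$ on $Q$. A continuous section that solves the $\bar\partial$-equation weakly is holomorphic.

Let $U$ and $V$ be the eigenbundles of $\bar\phi$ for $m_1$ and $m_q$.

\begin{lemma}\label{limits}
The limits $\pi_zs=\lim_{t\to\infty}e^{m_qt}s$ and $\pi_ws=\lim_{t\to-\infty}e^{m_1t}s$ define surjective holomorphic bundle maps
$$
\pi_z:\cE\to V_z\otimes\cL^{m_q}\, ,\qquad\pi_w:\cE\to U_w\otimes\cL^{m_1}\, .
$$
The conditions $\lim_{t\to\infty}e^{m_1t}\iota_zv=v$ and $\lim_{t\to-\infty}e^{m_qt}\iota_wv=v$ define injective holomorphic bundle maps
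$$
\iota_z:U_z\otimes\cL^{m_1}\to\cE\, ,\qquad\iota_w:V_w\otimes\cL^{m_q}\to\cE\, .
$$
Here $\cL^c$ is locally trivialized by $e^{-ct}$.
\end{lemma}

\begin{proof}
In the radial gauge and for $t\geq0$, Equation~\eqref{scat} has the form
$$
\dot s+\big(\bar\phi(z)+R(t)\big)s=0\, ,\qquad R=O(e^{-t})\, ,
$$
locally uniformly on $Z$. By Levinson's theorem it has a basis of solutions $e^{-m_jt}(v+o(1))$, where $v$ runs through an eigenbasis of $\bar\phi(z)$ and $m_j$ is the corresponding eigenvalue. So $\pi_z$ and $\iota_z$ are well defined, and are respectively surjective and injective. Since $\bar\phi-m_q\geq0$, variation of constants and Gronwall's inequality show that $\sigma_t:=e^{m_qt}s$ converges locally uniformly for each smooth section $s$ of $\cE$.

If $s$ is holomorphic, then~\eqref{dbar} says that
$$
\xi\sigma_t+A(J)\sigma_t+\langle J,\dot\gamma\rangle\phi\sigma_t=0\, .
$$
The coefficients converge locally uniformly. Thus $\sigma=\pi_zs$ is a weak solution of
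$$
\xi\sigma+\bar A(z_*\xi)\sigma+\langle J,\dot\gamma\rangle m_q\sigma=0\, ,
$$
which is the $\bar\partial$-equation of $V_z\otimes\cL^{m_q}$. Hence $\pi_z$ is holomorphic. The dual monopole has twistor bundle $\cE^*$, and $\iota_z$ is the transpose of its map $\pi_z$. The other end of the geodesic is treated in the same way.
\end{proof}

\section{Boundary Problems}\label{BP}

\subsection{Magnetic Data}
The line bundles $\cL^c$ cancel in the compositions
$$
a:=\pi_w\iota_z:U_z\to U_w\, ,\qquad b:=\pi_z\iota_w:V_w\to V_z\, .
$$
These maps do not depend on the electric data.

\begin{proposition}\label{magnetic}
The maps $a$ and $b$ extend holomorphically to $Q$ and equal the identity along $\Lambda$. They are determined by the boundary value.
\end{proposition}

\begin{proof}
Near a point of $\Sigma$ choose a $C^1$ unitary frame in which $\bar\phi$ is the constant diagonal matrix $m$, and extend it radially. Let $w$ and $z$ be at small distance $\delta$ in this neighbourhood, and let $t=0$ be the point of $\gamma$ closest to $o$. Then $\rho(\gamma(t))\leq C\delta e^{-|t|}$. So~\eqref{scat} becomes $\dot s+(m+R)s=0$ with $\int_{\mathbb R}|R|\,dt\leq C\delta$. The function $\sigma=e^{m_1t}\iota_zv$ satisfies
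$$
\sigma(t)=v+\int_t^\infty e^{(m_1-m)(t-\tau)}R(\tau)\sigma(\tau)\,d\tau\, .
$$
The exponential has operator norm at most one. Hence $|\sigma(t)-v|\leq C\delta|v|$ for all $t$, and $a=\Id+O(\delta)$.

Thus $a$ extends continuously by the identity. Each curve on which $w$ or $z$ is constant meets $\Lambda$ in one point. By Riemann's theorem the extension is separately holomorphic, and so it is holomorphic. Finally, a holomorphic section on $Q$ is determined by its restriction to the totally real surface $\Lambda$. The proof for $b$ is the same.
\end{proof}

The coherent sheaves $\cN_a:=\coker a$ and $\cN_b:=\coker b$ on $Q$ are therefore determined by the boundary value. Their supports are compact subsets of $Z$.

\subsection{Electric Data}

\begin{proposition}\label{electric}
A monopole with $q=2$ determines an isomorphism
$$
\varepsilon:\cN_a\otimes\cL^{m_1}\to\cN_b\otimes\cL^{m_2}\, .
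$$
The map $(\pi_w,\pi_z)$ identifies the sheaf of sections of $\cE$ with
\begin{equation}\label{fibre}
\big\{(x,y)\in(U_w\otimes\cL^{m_1})\oplus(V_z\otimes\cL^{m_2})\ :\ \varepsilon[x]=[y]\big\}\, .
\end{equation}
\end{proposition}

\begin{proof}
Since $q=2$, a comparison of ranks gives $\ker\pi_z=\operatorname{im}\iota_z$ and $\ker\pi_w=\operatorname{im}\iota_w$. Hence $\pi_w$ and $\pi_z$ identify the sheaf $\cE/(\operatorname{im}\iota_z+\operatorname{im}\iota_w)$ with $\cN_a\otimes\cL^{m_1}$ and with $\cN_b\otimes\cL^{m_2}$, respectively. This defines $\varepsilon$, and $(\pi_w,\pi_z)$ takes values in~\eqref{fibre}.

The kernel of $(\pi_w,\pi_z)$ is $\iota_z(\ker a)$. It vanishes because $a$ is generically invertible. Given a germ $(x,y)$ in~\eqref{fibre}, choose $s$ and $s'$ with $\pi_ws=x$ and $\pi_zs'=y$. Then $s-s'=\iota_z\alpha+\iota_w\beta$ for some $\alpha$ and $\beta$, and $s-\iota_w\beta$ maps to $(x,y)$.
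\end{proof}

\subsection{The Dirichlet-to-Neumann Map}
It remains to see that $\varepsilon$ is unique up to boundary symmetries. This is where the compactness of $Q$ is used.

\begin{lemma}\label{lift}
Every automorphism of $\cN_a$ is induced by a holomorphic automorphism of $U_w$ over $Q$ that preserves the image of $a$.
\end{lemma}

\begin{proof}
First we show that each holomorphic section $\sigma$ of $U$ over $\Sigma$ is parallel. For fixed $w$, the map $z\mapsto a(w,z)\sigma(z)$ is holomorphic on $\Sigma$ with values in a fixed vector space. It is therefore constant, with value $\sigma(w)$. Fixing $z$ instead, we conclude that $\bar\nabla^{1,0}\sigma=0$.

So there is a parallel orthogonal splitting $U=U^0\oplus U^1$, where $U^0$ has a parallel frame and $U^1$ has no non-zero holomorphic sections. The map $a$ is block diagonal and is the identity in the parallel frame of $U^0$, because this is true along $\Lambda$. We may thus assume that $U=U^1$.

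By Grothendieck's theorem $U\cong\bigoplus\cO(d_j)$, with every $d_j<0$. The metric identifies $(U,\bar\nabla^{1,0})$ with the conjugate of the dual of this bundle. Hence
$$
U_w^*\otimes U_z\cong\bigoplus_{i,j}\cO(d_i)\boxtimes\cO(d_j)\, .
$$
By the K\"unneth formula both $H^0$ and $H^1$ of this bundle vanish. Apply $\operatorname{Hom}(U_w,\cdot)$ to the exact sequence
$$
0\to U_z\stackrel a\longrightarrow U_w\to\cN_a\to0\, .
$$
It follows that each endomorphism of $\cN_a$ has a unique lift to an endomorphism of $U_w$. By uniqueness, the lifts of an automorphism and of its inverse are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary} for $q\leq2$]
The case $q=1$ is~\eqref{flat}. Let $q=2$, and identify the boundary values of the two monopoles. By Proposition~\ref{magnetic} they have the same maps $a$ and $b$. Let $\varepsilon$ and $\varepsilon'$ be their isomorphisms from Proposition~\ref{electric}. Then $(\varepsilon')^{-1}\varepsilon$ is an automorphism of $\cN_a\otimes\cL^{m_1}$ on $Z$, or equivalently of $\cN_a$ on $Q$. Let $k$ be its lift to $U_w$. The map $(x,y)\mapsto(kx,y)$ carries the sheaf~\eqref{fibre} for $\varepsilon$ isomorphically onto that for $\varepsilon'$. Thus $\cE\cong\cE'$, and Lemma~\ref{ward} gives a unitary equivalence. For $SU(N)$ its determinant is constant and can be removed by a phase.
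\end{proof}

\section{Monopoles with Prescribed Radial Scattering}\label{exist}

Let $H(r,z)$ be a Hermitian metric on the trivial bundle $\C^N$ over $\HH\setminus\{o\}$. Set
$$
\nabla_{\zb}=\partial_{\zb}\, ,\quad\nabla_z=\partial_z+H^{-1}\partial_zH\, ,\quad\phi=-\tfrac12H^{-1}\partial_rH\, ,\quad\nabla_r=\partial_r-\phi\, .
$$
The connection is unitary and $\phi$ is Hermitian. The solutions of~\eqref{scat} along rays from $o$ are the constant vectors. Equation~\eqref{bog} is equivalent to
\begin{equation}\label{HYM}
B(H):=\partial_r(H^{-1}\partial_rH)+\kappa\,\partial_{\zb}(H^{-1}\partial_zH)=0\, .
\end{equation}

\begin{proposition}\label{existence}
Let $m=\diag(m_1,\ldots,m_N)$ with $m_1>\cdots>m_N$. Let $f=(f_1\subset\cdots\subset f_N)$ be a holomorphic map from $\Sigma$ to the full flags in $\C^N$. Then~\eqref{HYM} has a solution $H$ with the following properties.
\begin{enumerate}[(a)]
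\item $H\to\Id$ as $r\to0$, and $(\nabla,\phi)$ extends over $o$ to a monopole of mass $m$.
\item $f_j(z)=\{v:|v|_{H(r,z)}=O(e^{-m_jr})\mbox{ as }r\to\infty\}$.
\item If a rotation $R$ and a unitary matrix $u$ satisfy $f(Rz)=uf(z)$ for all $z$, then $u^*H(r,Rz)u=H(r,z)$.
\item If $\tr m=0$, then $\det H=1$.
\end{enumerate}
\end{proposition}

Equation~\eqref{HYM} is the Hermitian Yang--Mills equation for $\theta$-independent metrics over $(0,\infty)\times S^1_\theta\times\Sigma$, with the K\"ahler metric $(dr^2+d\theta^2)/\sinh^2r+g_\Sigma$. Put $D:=\partial_r^2+\kappa\,\partial_z\partial_{\zb}$. We use three known facts.

\begin{enumerate}[(F1)]
\item On a compact K\"ahler manifold with non-empty boundary, each smooth boundary metric on a holomorphic bundle has a unique extension with vanishing mean curvature~\cite[Theorem~1]{Do}.
\item If $s=H^{-1}H'$, then $D\log\tr s\geq-|B(H)|_H-|B(H')|_{H'}$. If both metrics solve~\eqref{HYM} and $s^{\pm1}$ are bounded, then $D\tr s\geq c\kappa|\partial_{\zb}s|_H^2$ with $c>0$~\cite[Lemma~3.1]{Si}.
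\item A solution on a ball that is uniformly equivalent to a constant metric has all derivatives bounded on any smaller ball. The bounds depend only on the equivalence constant and the geometry; see~\cite[Proposition~1]{BS} and~\cite[Appendix~C]{JW}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{existence}]
{\em Step 1: construction.} Let $p_j(z)$ be the orthogonal projection onto $f_j\cap f_{j-1}^\perp$. Choose a smooth function $\chi$ with $\chi(r)=0$ for $r\leq1$ and $\chi(r)=r$ for $r\geq2$, and set
$$
H_0:=\sum_je^{-2m_j\chi(r)}p_j\, .
$$
Over a disc in $\Sigma$, choose a holomorphic frame adapted to $f$. In this frame and for $r\geq2$,
$$
H_0=n^*\diag(h_je^{-2m_jr})\,n\, ,
$$
where $h_j(z)>0$ and $n(z)$ is upper unitriangular. The matrix $e^{-mr}ne^{mr}$ is bounded, together with its inverse and its derivatives along $\Sigma$. Hence $H_0$ is uniformly equivalent to the local exact solution $H_1:=e^{-2mr}$, and $\partial_{\zb}(H_0^{-1}\partial_zH_0)$ has bounded $H_0$-norm. Also $H_0^{-1}\partial_rH_0$ is independent of $r$ for $r\geq2$. It follows that $|B(H_0)|\leq Ce^{-2r}$ everywhere.

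Use (F1) to solve~\eqref{HYM} on the shells $1/\ell\leq r\leq\ell$, with boundary values $H_0$. By uniqueness the solutions are independent of $\theta$ and satisfy (c). They satisfy (d) because $D\log\det H=0$. By (F2) and the maximum principle,
\begin{equation}\label{barrier}
\log\Big(\frac1N\tr(H_0^{-1}H)^{\pm1}\Big)\leq C(1-e^{-2r})\, .
\end{equation}
By (F3), a subsequence converges as $\ell\to\infty$ to a solution $H$ satisfying~\eqref{barrier}, (c) and (d). Property (b) follows from~\eqref{barrier}.

\smallskip
{\em Step 2: the origin.} Near $o$, the estimate~\eqref{barrier} gives $H-\Id=O(r^{1/2})$. The K\"ahler metric has bounded geometry there. By (F3) and Schauder estimates, all derivatives of $H$ by $r\partial_r$ and along $\Sigma$ are also $O(r^{1/2})$. In the unitary frame $H^{-1/2}$, the connection form and Higgs field are therefore $O(r^{-1/2})$, with first derivatives $O(r^{-3/2})$. So they lie in $W^{1,p}$ near $o$ for $3/2<p<2$, and solve~\eqref{bog}. By Uhlenbeck's theorem~\cite{Uh}, a $W^{2,p}$ gauge transformation puts the connection in Coulomb gauge on a small ball. There the equations form a first order elliptic system with a quadratic nonlinearity. Since $p>3/2$, the solution is smooth.

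\smallskip
{\em Step 3: tangential derivatives.} It remains to identify the mass and prove~\eqref{decay}. We work for large $r$, over a disc in $\Sigma$ which we shrink as needed, and we write $H$ as a matrix in the adapted frame. Regard $(\rho,\theta)$ as polar coordinates on $\mathbb R^2$. On $\theta$-independent functions,
$$
D':=\rho^{-2}D=\Delta_{\mathbb R^2}+4(1-\rho^2)^{-2}\Delta_\Sigma\, .
$$
This operator is smooth and elliptic across $\{\rho=0\}$. That set has codimension two and so has zero capacity. Hence bounded subsolutions extend across it as subsolutions.

Apply this to $\tr(H_1^{-1}H)$. Its image under $D'$ is a locally finite measure, and $H_1$ does not depend on $z$. So (F2) shows that $|H^{-1}\partial_{\zb}H|_H^2$ is locally integrable across $\{\rho=0\}$.

Let $R_\tau$ be a one-parameter group of rotations, with generator $K$. The matrix $H_\tau:=H\circ R_\tau$ also solves~\eqref{HYM} and is uniformly equivalent to $H_1$. Thus
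$$
\sigma_\tau:=\tr(H^{-1}H_\tau)+\tr(H_\tau^{-1}H)-2N
$$
is a bounded non-negative subsolution. It is comparable to the squared distance from $H$ to $H_\tau$ in the symmetric space of metrics. By the integrability just proved, its integral is $O(\tau^2)$. The mean value inequality then gives $\sup\sigma_\tau=O(\tau^2)$ on a smaller set. Therefore
$$
Y:=H^{-1}K(H)
$$
has bounded $H$-norm. Differentiating $B(H_\tau)=0$ and using $2\nabla_r\phi=\kappa F_{\zb z}$ gives
$$
\cD Y:=\nabla_r^2Y+\tfrac12\kappa(\nabla_z\nabla_{\zb}+\nabla_{\zb}\nabla_z)Y-[\phi,[\phi,Y]]=0\, .
$$
On a hyperbolic unit ball, rescale the frame and the K\"ahler metric by constants. By (F3), $\cD$ is then uniformly elliptic, with coefficients bounded in every $C^k$. So all covariant derivatives of $Y$ are bounded.

Choose two rotation fields with $\partial_z=c_1K_1+c_2K_2$ on the disc, and let $Y_1,Y_2$ be the corresponding fields $Y$. Then
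$$
\nabla_{\zb}\phi=-\tfrac12\sum_i\bar c_i\big(\nabla_rY_i-[\phi,Y_i]\big)\, ,\qquad\nabla_r\phi=\tfrac12\kappa\sum_i\nabla_{\zb}(c_iY_i)\, .
$$
These identities give $|\nabla\phi|+|\nabla^2\phi|=O(\rho)$, and more precisely
\begin{equation}\label{Ybound}
|\nabla\phi|\leq C\rho\sum_i\big(|\nabla Y_i|+|[\phi,Y_i]|+\rho\big)\, .
\end{equation}
In particular, $\phi$ converges in parallel frames along rays, with error $O(\rho)$. By Levinson's theorem and (b), the limit has eigenvalues $m_j$. So the eigenprojections $P_j$ of $\phi$ are defined near infinity, and $|\nabla P_j|+|\nabla^2P_j|=O(\rho)$.

\smallskip
{\em Step 4: decay.} Put $y_j:=\tr(P_jY)$ and $Y^\circ:=Y-\sum y_jP_j$. The preceding bounds imply
$$
Dy_j=O(\rho)\, ,\qquad\cD Y^\circ=O(\rho)\, .
$$
The eigenvalues of $\phi$ are uniformly separated. Hence $v:=|Y^\circ|^2$ satisfies $Dv\geq c_0v-C\rho$ for some $c_0>0$. Given $z_0$, let $h=(\rho^2+|z-z_0|^2)^\epsilon$. Then $|Dh|\leq C\epsilon h$, so for small $\epsilon>0$ we have $(D-c_0)h\leq-\frac12c_0\rho$. Also $(D-c_0)r\leq0$. Since $v$ is bounded, the maximum principle gives $v\leq Ch+\eta r$ for every $\eta>0$, with $C$ independent of $\eta$ and locally uniform in $z_0$. Letting $\eta\to0$ and setting $z=z_0$ yields
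$$
|Y^\circ|=O(\rho^\epsilon)\, .
$$

Next, $D'y_j=O(\rho^{-1})$. The integral of $\rho^{-1}$ over any ball of radius $\delta$ in $\mathbb R^2\times\Sigma$ is $O(\delta^3)$. So the local Green potential of $D'y_j$ is H\"older continuous, with any exponent less than one. It differs from $y_j$ by a bounded solution of the homogeneous equation, which extends smoothly across $\{\rho=0\}$. Thus $y_j$ is H\"older continuous, and its oscillation on the hyperbolic unit ball about a point $x$ is $O(\rho(x)^\epsilon)$.

On that ball, $Y-\sum y_j(x)P_j$ is $O(\rho^\epsilon)$ and its image under $\cD$ is $O(\rho)$. Interior estimates give $|\nabla Y|=O(\rho^\epsilon)$. Also $[\phi,Y]=[\phi,Y^\circ]=O(\rho^\epsilon)$. Now~\eqref{Ybound} gives~\eqref{decay}.
\end{proof}

\begin{remark}\label{const}
Suppose that two monopoles come from metrics satisfying (a) and (b), with flags $f$ and $f'$. A parallel map intertwining their Higgs fields commutes with $\partial_r$ and $\partial_{\zb}$, and so is a constant matrix $u$. By (b), $uf_j(z)\subset f'_j(z)$ for all $z$. If the map is an equivalence, then $u$ is unitary by (a).
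\hfill$\blacklozenge$
\end{remark}

\section{Failure of Uniqueness}\label{fail}

\subsection{Mirror Pairs}\label{mirror}
Let $N=3$. For $c\in\C$, consider the flag $f^c$ given by
$$
f^c_1(z)=\C(1,z,z^2)\, ,\qquad f^c_2(z)=\{v:cz^2v_1-(1+c)zv_2+v_3=0\}\, .
$$
It extends holomorphically to $z=\infty$, and
$$
f^c(e^{i\vartheta}z)=\diag(1,e^{i\vartheta},e^{2i\vartheta})f^c(z)\, .
$$
For any $m_1>m_2>m_3$, Proposition~\ref{existence} therefore gives an axially symmetric monopole $M_c$ with flag $f^c$. Let $M'_c$ be the complex conjugate of its pullback by the reflection $z\mapsto\zb$. Reflection and conjugation each change the sign in~\eqref{bog}, so $M'_c$ is a monopole of the same mass. It comes from the metric $\overline{H(r,\zb)}$ and has flag $f^{\bar c}$.

\begin{proposition}\label{chiral}
The monopoles $M_c$ and $M'_c$ are irreducible and have equivalent boundary values. If $c$ is not real, they are inequivalent.
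\end{proposition}

\begin{proof}
The boundary value of $M_c$ is a sum of three eigenlines, each with an axially symmetric connection. The curvature of such a line is $i\varkappa$ times the area form, where $\varkappa$ is a real, axially symmetric distribution. Any such distribution is invariant under $z\mapsto\zb$. Reflection and conjugation each change the sign of the curvature, so the corresponding eigenline of $M'_c$ has the same curvature. On a sphere, a Hermitian line bundle with connection is determined by its curvature. Hence the boundary values are equivalent. When $\tr m=0$, the equivalence has constant determinant, which can be made one by a phase.

A matrix having every $(1,z,z^2)$ as an eigenvector is scalar. By Remark~\ref{const} both monopoles are therefore irreducible, and an equivalence between them forces $f^c=f^{\bar c}$. This means that $c$ is real.
\end{proof}

\subsection{Continuous Families}
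Let $N=4$ and $m_1>\cdots>m_4$. Write $\C^4=\C^2\otimes\C^2$ and $l(z)=\C(1,z)$. For lines $p,p'\subset\C^2$, consider the flag
$$
l(z)\otimes p\ \subset\ l(z)\otimes\C^2\ \subset\ l(z)\otimes\C^2+\C^2\otimes p'\, .
$$
It is equivariant for $SU(2)$ acting on the first factor. So Proposition~\ref{existence} gives a spherically symmetric monopole $M_{p,p'}$.

\begin{proposition}\label{family}
The monopoles $M_{p,p'}$ all have equivalent boundary values. The angle between $p$ and $p'$ is an invariant of their equivalence classes.
\end{proposition}

\begin{proof}
Each boundary eigenline is a homogeneous line bundle with its unique invariant connection. It is determined by the weight with which the stabilizer of $z=0$ acts on the fibre. Along the ray $z=0$, Equation~\eqref{scat} splits according to these weights. By (b), the weight of the $j$th eigenline is that of $f_j(0)/f_{j-1}(0)$. These weights are $1,1,-1,-1$, whatever $p$ and $p'$ are.

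By Remark~\ref{const}, an equivalence is a unitary matrix preserving each $l(z)\otimes\C^2$. It therefore has the form $\Id\otimes u$ with $u\in U(2)$. The other two steps of the flag show that $u$ carries one pair of lines to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitary} for $q\geq3$]
Apply Proposition~\ref{chiral} to three distinct eigenvalues of $m$ or, when $q\geq4$, Proposition~\ref{family} to four of them. Add flat line bundles with constant Higgs fields to obtain the mass $m$. The decomposition of a monopole into irreducible summands is unique up to equivalence, so inequivalent monopoles remain inequivalent. If $\tr m=0$, the determinant monopole is trivial by~\eqref{flat}. The examples are then $SU(N)$ monopoles, and the boundary equivalences can be normalized by a phase as before.
\end{proof}

\section{Other Gauge Groups}\label{groups}

\subsection{Hermitian Symmetric Pairs}

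\begin{proof}[Proof of Theorem~\ref{simple}(i)]
The Grassmannians are covered by Theorem~\ref{unitary}. In the other cases, take two monopoles with equivalent boundary values and put both in radial gauge.

For $(\fr{sp}(n),\fr u(n))$ and $(\fr{so}(2n),\fr u(n))$, the mass has two eigenvalues on $\C^{2n}$. By Theorem~\ref{unitary}, $(A,\phi)$ and $(A',\phi')$ are conjugate by a constant unitary matrix. The values of $(A,A')$ and $(i\phi,i\phi')$ generate a subalgebra of $\fr g\oplus\fr g$, whose two representations on $\C^{2n}$ are therefore isomorphic. Quaternionic or orthogonal representations that are isomorphic over $\C$ are conjugate in $Sp(n)$ or $O(2n)$, respectively. In the orthogonal case the conjugating matrix has determinant one, because $i\bar\phi$ and $i\bar\phi'$ have the same non-zero Pfaffian.

There remains $(\fr{so}(n+2),\fr{so}(n)\oplus\fr{so}(2))$ with $n\geq3$. The mass has two eigenvalues on the spin representation, and on each half-spin representation when $n$ is even. Let $\fr h\subset\fr g$ be generated by the values of $A$ and $i\phi$, and define $\fr h'$ likewise. Theorem~\ref{unitary}, applied to these representations, gives an isomorphism $\Theta:\fr h\to\fr h'$ that carries $(A,\phi)$ to $(A',\phi')$ and preserves the isomorphism class of each of them. We must show that $\Theta$ is induced by $SO(n+2)$.

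Fix $z_0\in\Sigma$. The element $\Phi:=i\bar\phi(z_0)\in\fr h$ generates the rotations of a plane, and $\Theta\Phi=i\bar\phi'(z_0)$. The ideal generated by $\Phi$ is all of $\fr h$. Indeed, the component of $\bar\phi$ in a complementary ideal is parallel and vanishes at $z_0$, so by~\eqref{flat} the components of $A$ and $\phi$ in that ideal vanish. Thus $\fr h_\C$ is generated by $\Phi$ and by the eigenspaces of $\ad\Phi$ with non-zero eigenvalue. These are $e\wedge\fr u$ and its conjugate. Here $e$ is a null vector in the complexified plane, and $\fr u$ is a subspace, of dimension $d$ say, of the orthogonal complement $\C^n$.

For $x,y\in\fr u$, the bracket $[[e\wedge x,\bar e\wedge\bar y],e\wedge x]$ is a fixed non-zero multiple of
$$
e\wedge\big(2(x\cdot\bar y)x-(x\cdot x)\bar y\big)\, .
$$
So $\fr u$ is either totally null or closed under conjugation. Accordingly $\fr h$ is the standard $\fr u(d+1)\subset\fr{so}(2d+2)$ or the standard $\fr{so}(d+2)$. These coincide for $d=0$ and are distinguished by their centres for $d>0$. Hence $(\fr h,\Phi)$ and $(\fr h',\Theta\Phi)$ are conjugate under $O(n+2)$. An automorphism of $\fr h$ fixing $\Phi$ is induced by $U(d+1)$ or by $O(d+2)$, respectively; triality is excluded because it does not preserve the class of a plane rotation. Therefore $\Theta=\Ad g$ for some $g\in O(n+2)$.

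Suppose that $\det g=-1$. If $n$ is odd, replace $g$ by $-g$. If $\fr h$ annihilates a non-zero vector, compose $g$ with the reflection in that vector. In the remaining cases $n$ is even and $\fr h$ is $\fr{so}(n+2)$ or $\fr u(\frac n2+1)$. The two half-spin representations are inequivalent on either algebra, and $g$ interchanges them. This contradicts the choice of~$\Theta$.
\end{proof}

\subsection{Rank Two Subalgebras}
Fix a maximal torus whose Lie algebra contains $im$.

\begin{lemma}\label{ranktwo}
Suppose that this torus normalizes a subalgebra $\fr s\subset\fr g$ isomorphic to $\fr{su}(3)$ or $\fr{sp}(2)$, and that no root of $\fr s$ vanishes on $m$. Then $m$ is not holographic.
\end{lemma}

\begin{proof}
Write $m=m_{\fr s}+m'$, where $m_{\fr s}\in i\fr s$ is regular and $m'$ commutes with $\fr s$. Adding $m'$ to the Higgs field turns an $\fr s$-monopole of mass $m_{\fr s}$ into a $G$-monopole of mass $m$. This preserves equivalence of boundary values. For $\fr{sp}(2)$ we use the pair~\eqref{sp2}, whose members are still distinguished by $|\phi(o)|$.

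For $\fr{su}(3)$ we use $M_c$ and $M'_c$. Suppose that they become equivalent in $G$ for every $c$. Let $P\subset G_\C$ be the parabolic subgroup whose Lie algebra is the sum of the non-negative eigenspaces of $\ad m$. The flag manifold of $\fr s_\C$ embeds in $G_\C/P$. Under this embedding, $f^c(z)$ corresponds to the parabolic subalgebra of bounded solutions of~\eqref{scat}, in the adjoint bundle, along the ray to $z$. As in Remark~\ref{const}, an equivalence gives a constant $g\in G_\C$ with $gf^c=f^{\bar c}$.

The set of $(c,c')\in\C^2$ such that $f^{c'}\in G_\C f^c$ is constructible. It contains the Zariski dense set $\{c'=\bar c\}$, and so it contains a non-empty Zariski open set. Thus for some $c_0$ the variety $\{(g,c):gf^{c_0}=f^c\}$ dominates the $c$-line, and it has a holomorphic section over some disc. Differentiating this section gives $c$ and $\xi\in\fr g_\C$ such that
$$
\xi\cdot f^c(z)=\partial_cf^c(z)\qquad\mbox{for all }z\in\C\, .
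$$
The splitting $\fr g_\C=\fr s_\C\oplus\fr s_\C^\perp$ is preserved by $\fr s_\C$ and by $\ad m$. So it induces a splitting of the tangent bundle of $G_\C/P$ along the flag manifold of $\fr s_\C$, and we may replace $\xi$ by its component in $\fr s_\C=\fr{sl}(3,\C)$. As $f^c_1$ does not depend on $c$, every $(1,z,z^2)$ is then an eigenvector of $\xi$. Hence $\xi=0$. But $\partial_cf^c\neq0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}(ii)]
We find $\fr s$ in each case.

Let $\fr g$ be simply laced. If $(\fr g,\fr l)$ is not Hermitian symmetric, then the sum of the positive eigenspaces of $\ad m$ is not abelian. So there are roots $\alpha$ and $\beta$, both positive on $m$, whose sum is a root. They span the required $A_2$ subsystem. The only non-classical Hermitian symmetric pairs are the first two in the list.

In types $B_n$ and $C_n$, write $m=(x_1\geq\cdots\geq x_n\geq0)$ in the usual coordinates. If two non-zero entries differ, then $m$ is regular on the $\fr{so}(5)\cong\fr{sp}(2)$ belonging to those two coordinates. Otherwise $m$ has $k$ equal positive entries and $n-k$ zeros. For $2\leq k\leq n-1$, the roots $e_1-e_n$ and $e_n+e_2$ span a suitable $A_2$. The cases $k=1$ and $k=n$ are Hermitian symmetric or appear in the list.

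In type $F_4$ the long roots form a $D_4$. The simply laced argument applies to it unless $m$ is Weyl conjugate to a multiple of $(1,0,0,0)$. In that case we use the $A_2$ spanned by $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$. In type $G_2$ we use the $A_2$ of long roots.

Finally, among the pairs in (i) and those listed in (ii), the algebra $\fr l$ is abelian only when $\fr g=\fr{su}(2)$. This gives the statement about regular masses.
\end{proof}

\end{document}
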